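# Unfolding of an Anharmonic Polymer Chain by a Random Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of $N$ beads joined by anharmonic springs is placed in the Batchelor–Kraichnan flow, with no assumption about its conformation. In three dimensions the steady chain is proved to be nearly straight and unfolded, except with a probability that vanishes as a power of the thermal diffusivity. For algebraic springs the limiting distribution of its length is found exactly, for every $N$ and every degree of anharmonicity. In two dimensions the conclusion fails: a hairpin can keep a finite probability as the noise vanishes.

---

Drag reduction and elastic turbulence both start from the stretching of single molecules by a velocity field that is smooth and random on their scale. The onset of stretching was described by Balkovsky, Fouxon and Lebedev [1]. Above it the length is set by nonlinear elasticity. Chertkov [2] treated this regime for an $N$-bead chain by a saddle-point method, after dropping thermal noise and assuming a straight, unfolded conformation.

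Exact steady distributions have since been found for dumbbells [3–5] and for two rod-linked objects with a single internal angle, the trumbbell [6] and the rhombus [7]. Hookean chains separate into modes [8]. For chains with nonlinear springs I know only of simulations. In isotropic turbulence such chains stretch like dumbbells [9,10], while in a pipe at large Weissenberg number they are often folded [11]. The closest precedent for what follows is [6], where the trumbbell is found either extended or folded in two dimensions and mostly extended in three.

In this letter I determine the weak-noise steady state of the full chain, including folds and transverse motion. The mechanism is a competition of two rare events. With thermal diffusivity $\kappa$, a straight chain folds at a rate of order at most $\kappa^{1/2}$. In three dimensions any conformation unfolds at a rate of at least $\kappa^{\gamma/2}$, with $\gamma<1$.

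The $n=N-1$ bond vectors obey

$$\dot{\bf b}_i=\sigma(t){\bf b}_i-\sum_jA_{ij}w_j{\bf b}_j+\sqrt{2\kappa}\,(\dot{\boldsymbol\beta}_{i+1}-\dot{\boldsymbol\beta}_i),\qquad w_j=k+g|{\bf b}_j|^\alpha .\tag{1}$$

Here $A$ is the Rouse matrix, with $A_{ii}=2$ and $A_{i,i\pm1}=-1$, and the $\boldsymbol\beta_j$ are independent Brownian motions. The spring potential is $kx^2/2+qx^{2+\alpha}$, with $\alpha>0$ and $g=(2+\alpha)q$. The velocity gradient is Gaussian white noise in the Stratonovich sense,

$$\langle\sigma_{ab}(t)\sigma_{a'b'}(0)\rangle=\frac{2\lambda}{d(d-1)}\big[(d+1)\delta_{aa'}\delta_{bb'}-\delta_{ab}\delta_{a'b'}-\delta_{ab'}\delta_{a'b}\big]\delta(t).\tag{2}$$

Let $W(t)$ be its time-ordered exponential. For a unit vector ${\bf e}$, $\ln|W{\bf e}|$ is a Brownian motion with drift $\lambda$ and variance rate $\Delta=2\lambda/d$ [12]. Let $R$ be the end-to-end length and $\vartheta$ the largest angle between two nonzero bonds.

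**Result 1.** *Let $d=3$, $N\ge2$ and $\alpha>0$. There are $k_0,\delta>0$, depending only on $N$ and $\alpha$, such that for $0\le k\le k_0\lambda$ and every $\vartheta_0>0$ the steady state satisfies*

$$\Pr\{\vartheta>\vartheta_0\}\le C(\vartheta_0)\,\kappa^{\delta}\qquad(\kappa\to0).\tag{3}$$

*As $\kappa$ and $k$ tend to zero in any manner, the steady state converges, with all positive moments, to the rod ${\bf b}_i=R\,{\bf e}\,\varphi_i/\sum_j\varphi_j$. The direction ${\bf e}$ is uniform and independent of $R$, and*

$$P(R)=\frac{\alpha(3/\alpha)^{3/\alpha}}{\Gamma(3/\alpha)\,R_*^3}\;R^2\exp\!\Big[-\frac3\alpha\Big(\frac R{R_*}\Big)^{\alpha}\Big],\qquad R_*=\Big(\frac\lambda g\Big)^{1/\alpha}\sum_i\varphi_i .\tag{4}$$

*The profile $\varphi$ is the unique positive solution of*

$$\sum_jA_{ij}\varphi_j^{1+\alpha}=\varphi_i .\tag{5}$$

**Result 2.** *Let $d=2$, $N=3$, $k=0$ and $\alpha>2$. Every limit point of the steady states as $\kappa\to0$ gives positive probability to the hairpin ${\bf b}_1=-{\bf b}_2\neq0$. The limiting distribution of $R$ therefore has an atom at $R=0$.*

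The chain formula of [2] has $(R/R_*)^{2+\alpha}$ in the exponent. Equation (4) corrects this power to $\alpha$, the value given by the two-bead formula of that paper.

I move from the straight chain, through the collinear chain with folds, to the full problem (1), and treat $d=2$ last. The unit of length is chosen so that $g=1$. Constants $c,C>0$ do not depend on $\kappa$, and $\|\cdot\|$ is the $\ell^1$ norm or its operator norm.

Some moment bounds are needed first. Let $\mathcal L$ be the generator of (1), and let $r^2=\sum A^{-1}_{ij}{\bf b}_i\cdot{\bf b}_j$ be the sum of squared distances of the beads from their centre of mass. By (2), the flow gives $r^2$ the drift $2(\lambda+\Delta)r^2$ and a variance rate of at most $4\Delta r^4$. Hence, for $m<0$ or $m\ge2$,

$$\mathcal Lr^m\le\Big(m\lambda+\frac{m^2\Delta}2\Big)r^m+\kappa m(m+dn-2)r^{m-2}-m\,r^{m-2}\sum_iw_i|{\bf b}_i|^2 .\tag{6}$$

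The last sum lies between $cr^{2+\alpha}$ and $4kr^2+Cr^{2+\alpha}$. In the settings of both results, for small $k/\lambda$ and any $m\ge2$, this gives

$$\mathcal L(r^{-1}+r^m)\le C-c\,(r^{-1}+r^m).\tag{7}$$

For $\kappa>0$ the diffusion is elliptic, so its steady state is unique and rotation invariant. By (7), $\langle r^{-1}+r^m\rangle$ is bounded uniformly in $\kappa$ and $k$. The steady states are therefore tight on the nonzero configurations. By continuity of solutions in the parameters, each limit point is invariant under the limiting dynamics.

I also use two properties of the propagator $M$ of $\dot v=-Aw(t)v$, where $v\in\mathbb R^n$ and $w(t)$ is any continuous nonnegative diagonal matrix.

**(a)** $M$ has nonnegative entries and a positive diagonal, and $\|M\|\le1$. Suppose $v\ge0$ is nonzero and $w_i>0$ wherever $v_i>0$. Then $v$ becomes strictly positive at once, since each occupied site feeds its neighbours.

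**(b)** The vector of column sums $h=M^{\mathsf T}{\bf 1}$ satisfies $\min h\ge\max h/n$. Consequently

$$\|Mv\|\ge\|M\|\,\|v\|/n\qquad\text{for }v\ge0.\tag{8}$$

To prove (b), regard $h$ as a function of the initial time. It solves $-\dot h=-wAh$, so $f=Ah$ solves $-\dot f=-Awf$ with final value $A{\bf 1}\ge0$. Hence $f\ge0$. Now $h=A^{-1}f$, and each column of $A^{-1}$ is a tent function whose minimum is at least $1/n$ of its maximum.

---

Consider a collinear chain with $\kappa=k=0$. Its direction follows a material line, whose length I write as $e^{X(t)}$. The signed bond lengths are $e^{X(t)}y_i(\tau(t))$, where

$$\tau(t)=\int_0^te^{\alpha X}dt',\qquad \frac{dy}{d\tau}=-A\,|y|^\alpha y ,\tag{9}$$

with powers taken componentwise. This is a discrete porous medium equation. The time change and the comparison with separable solutions used next are standard for that equation [13].

A positive solution of (5) exists, because the monotone map $u\mapsto A^{-1}u^{1/(1+\alpha)}$ sends the box $[c,C]^n$ into itself for small $c$ and large $C$. It gives the solutions $\varphi\,[\alpha(\tau+\tau_0)]^{-1/\alpha}$ of (9).

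If the chain is unfolded, $y(0)\ge0$, then $y$ becomes strictly positive by (a). It then lies between two such solutions. Since (9) preserves order, $(\alpha\tau)^{1/\alpha}y(\tau)\to\varphi$, which also proves that $\varphi$ is unique. Thus every steady state of the straight, unfolded chain has the profile $\varphi$ and the length

$$\Big(\frac{R_*}R\Big)^{\alpha}=\alpha\lambda\int_0^\infty e^{-\alpha[X(0)-X(-t)]}\,dt .\tag{10}$$

This holds for any stationary ergodic stretching rate with mean $\lambda>0$.

For the flow (2), Dufresne's identity [14] states that the integral in (10) has the law of $2/(\alpha^2\Delta Z)$, where $Z$ is gamma distributed with shape $2\lambda/(\alpha\Delta)$. For $d=3$ this is (4).

Result 1 now reduces to (3). Indeed, (3) forces every limit point to be carried by straight, unfolded chains, and rotation invariance fixes the law of ${\bf e}$.

Next let $y$ have folds. Sign changes in tridiagonal systems can only be lost [15], but they need not be: the hairpin of Result 2 is a stable shape of (9). The useful fact is that a folded chain relaxes faster than the positive solutions of its own linear equation. Let $M(\tau)$ be the propagator with $w_i=|y_i|^\alpha$. Call a vector *one-signed* if its components are all strictly positive or all strictly negative. I claim that there is $\theta\in(0,1)$ such that

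$$y(\tau)\ne0\text{ not one-signed}\quad\Longrightarrow\quad\|M(\tau)\|\ge c\,\big(1+\|y(0)\|^\alpha\tau\big)^{-\theta/\alpha}.\tag{11}$$

By scaling, take $\|y(0)\|=1$. Along (9), $dr^{-\alpha}/d\tau$ lies between two positive constants, so

$$\|y(\tau)\|\asymp(1+\tau)^{-1/\alpha}.\tag{12}$$

First consider the deficit $\big\|M(1)|y(0)|\big\|-\|y(1)\|\ge0$. Propagate the positive and negative parts of $y(0)$ separately by $M$. If the deficit vanishes, their supports are disjoint at $\tau=1$. Supports only grow, so they were disjoint throughout, and $w_i>0$ on each of them. By (a), each part is either zero or strictly positive at $\tau=1$, so $y(1)$ is one-signed. The unit vectors $y(0)$ for which $y(1)$ is not one-signed form a compact set. On this set the deficit is therefore at least some $\delta_0>0$.

Now put $\tau_0=0$, $y_j=y(\tau_j)$ and $\tau_{j+1}=\tau_j+\|y_j\|^{-\alpha}$. Let $J$ be the last index with $\tau_J\le\tau$. By (12), $J+1\ge c\ln(1+\tau)$. None of $y_0,\dots,y_J$ is one-signed, since that property persists.

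Let $M_j=M(\tau_{j+1},\tau_j)$ and $h_j=M(\tau,\tau_j)^{\mathsf T}{\bf 1}$. By (a) and (b), $\min h_{j+1}\ge\max h_j/n$. Therefore, for $j<J$,

$$h_j\cdot|y_j|-h_{j+1}\cdot|y_{j+1}|=h_{j+1}\cdot\big(M_j|y_j|-|M_jy_j|\big)\ge\frac{\delta_0}n\,h_j\cdot|y_j| .$$

It follows that $\|y(\tau)\|\le h_J\cdot|y_J|\le(1-\delta_0/n)^J\|M(\tau)\|$. Together with (12), this proves (11).

---

I now turn to the full equation in $d=3$ and bound the rate of folding. Following Milnor's treatment of total curvature [16], I project the chain on a random direction. Let $B$ be the matrix with rows ${\bf b}_i$, and put $z=B\boldsymbol\xi$ with $\boldsymbol\xi$ uniform on the unit sphere. Define

$$F(B)=2\,\langle\Phi(B\boldsymbol\xi)\rangle_{\boldsymbol\xi},\qquad\Phi(z)=(1-\Psi)_+^3\,{\bf 1}_{z>0},\qquad\Psi=\sum_i\frac{\eta^2}{z_i^2},\qquad\eta^2=\frac{36\kappa}\lambda .$$

The function $F$ is $C^2$. As $\eta\downarrow0$ it increases to the fraction of directions for which $z$ is one-signed. In particular,

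$$0\le F\le1-\vartheta/\pi .\tag{13}$$

The flow alone replaces $\boldsymbol\xi$ by $W^{\mathsf T}\boldsymbol\xi$. By isotropy, this vector has a uniform direction independent of its length. Its length has the law of $|W{\bf e}|$, because (2) is invariant under transposition. Hence $\mathcal LF=2\langle\tilde{\mathcal L}\Phi\rangle_{\boldsymbol\xi}$, where

$$\tilde{\mathcal L}=\lambda\,z\cdot\nabla+\frac\Delta2(z\cdot\nabla)^2-(Awz)\cdot\nabla+\kappa\sum A_{ij}\partial_i\partial_j$$

and $w=w(B)$. On the support of $\Phi$ all $z_i\ge\eta$. There, with $\Delta=2\lambda/3$ and $z_0=z_N=0$,

$$\tilde{\mathcal L}\Psi=\sum_i\frac{\eta^2}{z_i^2}\Big[4w_i-\frac{2\lambda}3+\frac{12\kappa}{z_i^2}-2\frac{w_{i-1}z_{i-1}+w_{i+1}z_{i+1}}{z_i}\Big]\le\sum_i\frac{\eta^2}{z_i^2}\Big[4w_i-\frac\lambda3\Big].$$

For $k\le\lambda/24$, only bonds with $|{\bf b}_i|^\alpha>\lambda/24$ contribute positively. The projection $z_i$ is uniform on $[-|{\bf b}_i|,|{\bf b}_i|]$, so $\langle\eta^2z_i^{-2};\,z_i\ge\eta\rangle_{\boldsymbol\xi}\le\eta/(2|{\bf b}_i|)$. By convexity, $\tilde{\mathcal L}\Phi\ge-3(1-\Psi)_+^2\tilde{\mathcal L}\Psi$. Thus

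$$\mathcal LF\ge-C\sqrt\kappa\;r^\alpha .\tag{14}$$

For $0<a<1/2$, (14) and Tanaka's formula show that $(F-1+2a)_++C\sqrt\kappa\int_0^tr^\alpha dt'$ is a submartingale. In the steady state its mean increment over $[0,t]$ is at most $C\sqrt\kappa\,t$. Apply optional stopping, on the event $F(0)\le1-2a$, at the time when $F$ first reaches $1-a$. The complementary event contributes nonnegatively, so

$$a\,\Pr\Big\{F(0)\le1-2a,\ \max_{[0,t]}F\ge1-a\Big\}\le C\sqrt\kappa\;t .\tag{15}$$

The opposing estimate is the following. There are $\gamma<1$ and $k_0>0$ such that, for $k\le k_0\lambda$, every $a$ and all small $\kappa$,

$$\Pr\Big\{\max_{[0,\,C\ln(1/\kappa)]}F\ge1-a\ \Big|\ B(0)\Big\}\ge c(a)\,\kappa^{\gamma/2}\qquad\text{whenever }\kappa\le r(0)\le1/\kappa .\tag{16}$$

By (7), the excluded initial states have probability $O(\kappa)$. So (15) and (16) give

$$\Pr\{F\le1-2a\}\le C(a)\,\kappa^{(1-\gamma)/2}\ln(1/\kappa).$$

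By (13), this is (3) with any $\delta<(1-\gamma)/2$.

To prove (16), write $W=KT$, with $K$ a rotation and $T$ upper triangular with diagonal $e^{X_1},e^{X_2},e^{X_3}$. It is known [12,17] that $T$ is driven by an upper triangular white noise. Its increments $T(t,t')=T(t)T(t')^{-1}$ are independent and stationary, and $X$ is a Brownian motion with drift $(\lambda,0,-\lambda)$ and covariance $\lambda(\delta_{ll'}-\frac13)$.

Springs, thermal noise and $F$ are rotation invariant. I therefore work in the frame rotating with $K$, where $T$ replaces $W$. Let $z,v,u$ now denote the three columns of $B$.

On any bounded time interval, $Y=BT^{-\mathsf T}$ solves $dY=-AwY\,dt+d\mathcal N$. The thermal integral $\mathcal N$ is $\sqrt\kappa$ times a process whose law does not depend on $\kappa$. Suppose that $r(0)$, $\|T^{\pm1}\|$ and $\sup|\mathcal N|/\sqrt\kappa$ are bounded by constants. For $\mathcal N=0$ the springs decrease the $r$-norm of $Y$, and $Y$ depends continuously on $\mathcal N$. So $w$ stays bounded for small $\kappa$, and Duhamel's formula gives

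$$B(t)=M(t,0)\,B(0)\,T(t)^{\mathsf T}+O(\sqrt\kappa).\tag{17}$$

Here $M$ is built from the actual weights $w(t)$.

With $\theta$ from (11), define

$$s=\frac{(1-\theta)\lambda}2,\qquad G=\lambda-s-\theta s,\qquad I=\frac{(\lambda-s)^2}\lambda .$$

Then

$$G-I=\frac{(1-\theta)^2\lambda}4>0.\tag{18}$$

Fix a small $\epsilon>0$ with $I/G+12\epsilon/\lambda<1$. The chain is unfolded in four steps.

**1) Collapse onto a line.** For a time $t_1=(3/\epsilon)\ln(1/\kappa)$, change the drift of $X$ to $(\lambda,-\epsilon,\epsilon-\lambda)$. For small $\epsilon$, (7) still holds under the new measure, so $\langle r^{-1}+r^2\rangle\le C$ at time $t_1$.

Let $T_\perp$ be the lower $2\times2$ block of $T$. Being triangular, it has the Lyapunov exponents $-\epsilon$ and $\epsilon-\lambda$. So with high probability $\|T_\perp(t_1,t)\|\le Ce^{-\epsilon(t_1-t)/2}$ for all $t\le t_1$.

Condition on the flow, and apply Itô's formula to the squared $r$-norm of $B(t)T(t_1,t)^{\mathsf T}{\bf e}_l$ for $l=2,3$. The springs only decrease this norm, so

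$$\big\langle\|v(t_1)\|^2+\|u(t_1)\|^2\ \big|\ T\big\rangle\le Cr(0)^2\|T_\perp(t_1,0)\|^2+C\kappa\int_0^{t_1}\|T_\perp(t_1,t)\|^2dt\le C\kappa .$$

Thus, with probability at least $1/2$ under the new measure,

$$C^{-1}\le\|z\|\le C,\qquad\|v\|+\|u\|\le C\sqrt\kappa .\tag{19}$$

The Girsanov density has second moment $e^{2\epsilon^2t_1/\lambda}$. By the Cauchy–Schwarz inequality, (19) has true probability at least $\kappa^{6\epsilon/\lambda}/4$.

**2) A positive seed.** For one unit of time, shift the thermal noises so that every bond receives a drift along ${\bf e}_2$ of order $\Lambda\sqrt\kappa$. The large constant $\Lambda$ is chosen later. The cost of this shift does not depend on $\kappa$. By Duhamel's formula and (a), with probability at least $c(\Lambda)$ the chain ends with $\|z\|$ of order one and

$$v=\bar v_0+O(\sqrt\kappa),\qquad \bar v_0\ge0,\qquad\Lambda\sqrt\kappa\le\|\bar v_0\|\le C\Lambda\sqrt\kappa,\qquad u=O(\sqrt\kappa).$$

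For small $\kappa$, the constants in $O(\cdot)$ do not depend on $\Lambda$.

**3) Amplification.** Divide time into blocks of a large fixed length $t_0$, and put $D=t_0^{2/3}$. Restart $T$ and $\mathcal N$ in each block. Call a block *good* if, throughout it,

$$|X(t)-(s,\lambda-s,-\lambda)t|\le D,\qquad\|T^{\pm1}\|\le C_0,\qquad|\mathcal N|\le C_0\sqrt\kappa .$$

Blocks are independent. By Girsanov's formula, each is good with probability at least $e^{-It_0-O(D)}$, provided $C_0=C_0(t_0)$ is large.

Let a good block start with $\|z\|\in[e^{-3D},e^{3D}]$. First suppose $v=u=0$ and $\kappa=k=0$. Then (9) applies, with

$$c\,e^{\alpha(st_0-D)}\le\tau(t_0)\le Ce^{\alpha(st_0+D)}.$$

By (12) and scaling, the final $\|z\|$ lies between $ce^{-2D}$ and $Ce^{2D}$, well inside the initial range. By (11),

$$\text{either the final }z\text{ is one-signed, or }\ \|M\|\ge e^{-\theta st_0-O(D)} .\tag{20}$$

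These collinear solutions are parametrized by a compact set of pairs $(z(0),\tau(t_0))$. On the closed subset where $\|M\|$ is at most half of the bound, $z$ is one-signed with a uniform margin.

By continuity, there are therefore $v_*>0$ and $k_0>0$ with the following property. If the block starts with $\|v\|\le2v_*$, if $k\le k_0\lambda$, and if $u$ and $\kappa$ are small, then the true chain also obeys (20) and ends with $\|z\|\in[e^{-3D},e^{3D}]$.

Now follow consecutive good blocks. By (17),

$$u_{j+1}=e^{X_3}M_ju_j+O(\sqrt\kappa),\qquad v_{j+1}=e^{X_2}M_jv_j+O(\|u_j\|+\sqrt\kappa).$$

Since $e^{X_3}\|M_j\|\le1/2$, we have $u_j=O(\sqrt\kappa)$ uniformly in $j$. Define $\bar v_{j+1}=e^{X_2}M_j\bar v_j\ge0$. As long as the second alternative in (20) holds, (8) gives

$$\|\bar v_{j+1}\|\ge e^{Gt_0-O(D)}\|\bar v_j\|\ge2\|\bar v_j\| .$$

Apply (8) also to the propagator over several blocks. It shows that an error introduced at step $l$ is amplified up to step $j$ by at most $n\|\bar v_j\|/\|\bar v_l\|$. Hence

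$$\frac{\|v_j-\bar v_j\|}{\|\bar v_j\|}\le\sum_{l\le j}\frac{C\sqrt\kappa}{\|\bar v_l\|}\le\frac C\Lambda .\tag{21}$$

Stop as soon as a block ends with $z$ one-signed or with $\|\bar v_j\|\ge v_*$. Until then, (21) keeps $\|v_j\|\le2v_*$. The number of blocks needed is at most $\ln(\kappa^{-1/2})/(Gt_0-O(D))+O(1)$.

Choose $t_0$ large. By the choice of $\epsilon$, steps 1–3 then succeed together with probability at least $c(\Lambda)\kappa^{\gamma/2}$, for some $\gamma<1$. Neither $\gamma$ nor $k_0$ depends on $a$ or $\Lambda$.

**4) Straightening.** By (21), the stopped chain lies within $C/\Lambda$ of the compact set

$$\mathcal K=\big\{r\le C,\ \ B\boldsymbol\xi\ge0\text{ and }\|B\boldsymbol\xi\|\ge\min(v_*,e^{-3D})\text{ for some unit }\boldsymbol\xi\big\}.$$

Start in $\mathcal K$ with $\kappa=0$. With the flow switched off, $B\boldsymbol\xi$ becomes strictly positive, by (a). A rapid uniaxial strain along $\boldsymbol\xi$ then makes the bonds as nearly parallel as desired. Hence $F>1-a$ at time one, for all sufficiently small $\eta$.

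The solution depends continuously on $B(0)$, $k$ and the paths $W$ and $\mathcal N$. The process $W$ has full support among continuous paths in $SL(3,\mathbb R)$ starting at the identity. By compactness, $F>1-a$ is reached with probability at least $c(a)$ from a whole neighbourhood of $\mathcal K$, for all small $\kappa$.

Choose $\Lambda$ so that the stopped chain lies in this neighbourhood. The strong Markov property gives (16), and Result 1 is proved.

---

Inequality (18) relies on a middle Lyapunov exponent equal to zero. In two dimensions there is no such exponent, and the outcome changes.

Take $d=2$, $N=3$, $k=0$ and $\alpha>2$. Put ${\bf p}_+=({\bf b}_1+{\bf b}_2)/\sqrt2$ and ${\bf p}_-=({\bf b}_1-{\bf b}_2)/\sqrt6$. Then $r^2=|{\bf p}_+|^2+|{\bf p}_-|^2$, and the thermal generator is $\kappa\nabla^2$ on $\mathbb R^4$. Define the area, the thickness and the shape by

$$\mathcal A={\bf p}_+\wedge{\bf p}_-,\qquad S=\frac{|\mathcal A|}r,\qquad\omega=\frac{(|{\bf p}_+|^2-|{\bf p}_-|^2,\ 2{\bf p}_+\cdot{\bf p}_-,\ 2\mathcal A)}{r^2}.$$

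The shape lies on the unit sphere. Collinear chains form the equator, with longitude $\chi$, and the hairpin is at $\chi=\pi$.

On functions of $\omega$, the thermal generator is $4\kappa r^{-2}\nabla^2_{\rm sph}$. The flow generator commutes with real linear recombinations of ${\bf p}_\pm$. On each hemisphere it is therefore a multiple of the hyperbolic Laplacian $\omega_3^2\nabla_{\rm sph}^2$. Both operators annihilate harmonic functions of $\omega$.

The springs move $\omega$ along $r^\alpha V(\omega)$, where $V$ is a $C^1$ field tangent to the equator. On the equator this motion is gradient descent for

$$E(\chi)=\sum_\pm|\cos(\chi/2\pm\pi/3)|^{2+\alpha}.$$

Since $E''(\pi)$ is a positive multiple of $\alpha-2$, the hairpin is a nondegenerate minimum.

Choose a closed neighbourhood $\mathcal U$ of the hairpin on the sphere that contains no other critical point of $E$. Let $h_0(\chi)\ge0$ be a smooth bump, nonincreasing in $|\chi-\pi|$ and supported on a short arc in the interior of $\mathcal U$. Let $h$ be its harmonic extension to both hemispheres. Then $V\cdot\nabla h\ge0$ on the equator, so off the equator

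$$\mathcal Lh\ge-Cr^\alpha|\omega_3|=-2Cr^{\alpha-1}S .$$

The area is conserved by the flow, is harmonic in $\mathbb R^4$, and is damped by the springs at the rate $2(w_1+w_2)$. Off the equator, the three parts of $\mathcal L$ act on $S$ as follows:

- The flow contributes at most $-\lambda S/2$, by (6).
- Thermal noise contributes $-5\kappa S/r^2$.
- The springs do not increase $S$, because $|{\bf b}_i|^2\le2r^2$.

Hence, for a large constant $C_1$ and away from the equator,

$$\mathcal L(S+|\mathcal A|)\le-c\,S(1+r^{1+\alpha}),\qquad H\equiv h-C_1(S+|\mathcal A|),\qquad\mathcal LH\ge0 .\tag{22}$$

These functions have a kink at $\mathcal A=0$. For such a function $\psi$, even in $\mathcal A$, the Itô–Tanaka formula gives in the steady state

$$\langle\mathcal L\psi\rangle+\int\frac{\partial\psi}{\partial|\mathcal A|}\,d\nu=0.\tag{23}$$

The measure $\nu\ge0$ is the mean rate of local time on the collinear set.

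To bound $\nu$, take $\psi=\zeta(\omega)(r^{-1}+r)\sqrt\kappa\,e^{-S/\sqrt\kappa}$. Here $0\le\zeta\le1$ is smooth, even in $\omega_3$, supported in $\mathcal U$, and equal to one on the support of $h_0$. Flow and springs change $\ln S$ with coefficients of order $1$ and $r^\alpha$. Also $|\nabla S|\le C$ and $|\nabla^2S|\le C/r$. Therefore

$$|\mathcal L\psi|\le C\sqrt\kappa\,(r^{-1}+r^{1+\alpha})\,{\bf 1}_{\mathcal U}+C\kappa(1+r^{-2})+C\kappa^{3/2}(1+r^{-3}).$$

Equation (6) with $m=-3/2$ gives $\langle r^{-3/2}\rangle+\kappa\langle r^{-7/2}\rangle\le C$. By Hölder's inequality, $\langle r^{-2}\rangle\le C\kappa^{-1/4}$ and $\langle r^{-3}\rangle\le C\kappa^{-3/4}$. So (23) yields

$$\int\zeta\,(1+r^{-2})\,d\nu\le C\sqrt\kappa\,\Pr(\mathcal U)^{1/3}+C\kappa^{3/4}.\tag{24}$$

The same computation with $\zeta\equiv1$ gives $\int(1+r^{-2})d\nu\le C\sqrt\kappa$. Applying (23) to $S+|\mathcal A|$ and using (22), we obtain

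$$\langle S\rangle\le C\sqrt\kappa .\tag{25}$$

Finally, apply (23) to $f(H)$, where $f$ vanishes on the negative axis and $f'(x)=\min(x/\Lambda\sqrt\kappa,1)$ for $x\ge0$. On the equator $H=h_0$. The kink term is thus confined to the support of $h_0$, and it is bounded by a constant times (24). Since $\mathcal LH\ge0$ and $f$ is convex,

$$\Lambda^{-1}\big\langle|\nabla H|^2;\ 0<H<\Lambda\sqrt\kappa\big\rangle\le C\Pr(\mathcal U)^{1/3}+C\kappa^{1/4}.\tag{26}$$

Take a convergent sequence of steady states with $\kappa\to0$. By (25) the limit is collinear. It is invariant and $E$ is monotone along trajectories, so it is carried by the critical points of $E$. Suppose it has no atom at the hairpin. Then $\Pr(\mathcal U)\to0$, and the right side of (26) tends to zero.

The flow can compress a rod by any factor in unit time. So for every $r_0>0$ the limit gives positive mass to some set $\{r_1\le r\le r_0,\ \omega\notin\mathcal U\}$ with $r_1>0$. On the equator outside $\mathcal U$, positivity of the Poisson kernel gives $\partial h/\partial|\omega_3|\ge c$. Near the collinear part of this set,

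$$H=|\mathcal A|\Big[\frac2{r^2}\frac{\partial h}{\partial|\omega_3|}-C_1\Big(1+\frac1r\Big)\Big]+O(\mathcal A^2).$$

For small $r_0$ the bracket is positive. Hence $cS\le H\le CS$ and $|\nabla H|\ge c$ on a neighbourhood whose probability stays bounded below along the sequence.

By (25), the part of this neighbourhood where $H\ge\Lambda\sqrt\kappa$ has probability at most $C/\Lambda$. Moreover $S>0$ almost surely for $\kappa>0$. For a large fixed $\Lambda$, the left side of (26) therefore stays bounded below. This contradiction proves Result 2.

---

Two consequences of (4) are worth recording, with $g$ restored. First, the moments that determine the polymer stress are

$$\langle R^m\rangle=R_*^m\Big(\frac\alpha3\Big)^{m/\alpha}\frac{\Gamma[(3+m)/\alpha]}{\Gamma(3/\alpha)}.$$

The number of beads enters only through $R_*$. For these springs, the equivalence of chains and dumbbells seen numerically in [9,10] is thus exact in the weak-noise limit. For quartic springs the end-to-end vector is Gaussian, with $\langle R^2\rangle=R_*^2$.

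Second, the probability that the largest tension along the chain exceeds a breaking value $f_c$ is

$$\frac{\Gamma(3/\alpha,x)}{\Gamma(3/\alpha)},\qquad x=\frac{3g}{\alpha\lambda\,\max_i\varphi_i^{\alpha}}\Big(\frac{f_c}g\Big)^{\alpha/(1+\alpha)},$$

where the numerator is the upper incomplete gamma function.

Several questions remain open. The constants $\delta$ and $k_0$ come from compactness arguments. They are not explicit, and I do not claim that they are uniform in $N$. In particular, (3) is proved well above the coil–stretch transition, not close to it. The weight of the hairpin in two dimensions is shown to be positive but is not computed. Finitely extensible springs and hydrodynamic interactions are not covered. For flows with a finite correlation time, (10) still describes a straight chain exactly, but whether the chain is straight requires a new argument.

---

[1] E. Balkovsky, A. Fouxon, and V. Lebedev, Phys. Rev. Lett. **84**, 4765 (2000).

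[2] M. Chertkov, Phys. Rev. Lett. **84**, 4761 (2000); arXiv:chao-dyn/9911011.

[3] J.-L. Thiffeault, Phys. Lett. A **308**, 445 (2003).

[4] M. Martins Afonso and D. Vincenzi, J. Fluid Mech. **540**, 99 (2005).

[5] F. Butori and Y. Tahraoui, arXiv:2605.15742.

[6] A. Ali, E. L. C. VI M. Plan, S. S. Ray, and D. Vincenzi, Phys. Rev. Fluids **1**, 082402 (2016); arXiv:1403.4051.

[7] E. L. C. VI M. Plan, A. Ali, and D. Vincenzi, arXiv:1609.08190.

[8] A. Dey, arXiv:2609.31707.

[9] T. Watanabe and T. Gotoh, Phys. Rev. E **81**, 066301 (2010).

[10] J. R. Picardo, E. L. C. VI M. Plan, and D. Vincenzi, J. Fluid Mech. **969**, A24 (2023).

[11] F. Serafini, F. Battista, P. Gualtieri, and C. M. Casciola, J. Fluid Mech. **987**, R1 (2024).

[12] G. Falkovich, K. Gawędzki, and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).

[13] M. E. Gurtin and R. C. MacCamy, Math. Biosci. **33**, 35 (1977); D. G. Aronson and L. A. Peletier, J. Differ. Equations **39**, 378 (1981).

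[14] D. Dufresne, Scand. Actuar. J. **1990**, 39 (1990).

[15] J. Smillie, SIAM J. Math. Anal. **15**, 530 (1984).

[16] J. W. Milnor, Ann. Math. **52**, 248 (1950).

[17] Y. Le Jan, Z. Wahrsch. Verw. Gebiete **70**, 609 (1985); R. Chetrite, J.-Y. Delannoy, and K. Gawędzki, J. Stat. Phys. **126**, 1165 (2007).
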